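# Self-dual prismatic polytopes: a complete classification in dimension at least seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polytope is prismatic if each facet is a product of a simplex and a cube. Rivera and Tolosa proved that the Goodwillie polytopes, one in each dimension, are self-dual and prismatic. They asked whether all self-dual prismatic polytopes of a given dimension can be classified. We give the classification in every dimension $n\ge7$. The combinatorial types correspond bijectively to the multisets of $n+1$ positive integers that contain an odd number and contain each even number an even number of times. The Goodwillie polytope corresponds to $(1,1,3,\dots,3)$. The bound $n\ge 7$ is sharp.

## 1. Introduction

We identify combinatorially equivalent polytopes. We write $P^*$ for the dual of $P$, and $X(P)$ for the poset of nonempty proper faces of $P$. A *prism* is a polytope $\Delta^k\times I^l$, where $I^l$ is the $l$-cube. A polytope is *prismatic* if its facets are prisms; all its nonempty proper faces are then prisms.

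### Previous results

Rivera and Tolosa [RT, Theorem 1] proved that the Goodwillie polytope $G_n$ is an integral, self-dual, prismatic $n$-polytope. They also showed that it is neither a join nor an elongated pyramid for $n\geq 3$, and that each $f_j(G_n)$ is a P-recursive function of $n$.

Their Question 2 asks for a classification of such families, or of all self-dual prismatic polytopes of a fixed dimension. Their Question 3 asks, among other things, whether $G_n$ comes from the simplex by a construction that preserves self-duality and can be iterated.

In dimension three, self-dual polyhedra were classified by Archdeacon and Richter [AR]. Those with only triangular and quadrilateral faces were studied by Dutour Sikirić and Deza [DD]. In higher dimensions, Sturgeon [S] constructed self-dual polytopes whose facets are products of simplices. Castillo, Pineda-Villavicencio and Samper [CPS] showed that for $n\ge5$ no $n$-polytope has all facets equal to $\Delta^{n-2}\times I$. To our knowledge, the self-dual prismatic polytopes have not been classified in any dimension $n\ge4$.

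### New results

A *fence* of length $k\ge1$ is a poset on $\{0,\dots,k\}$ whose Hasse diagram is the path $0,1,\dots,k$ and whose elements are alternately minimal and maximal. Its *ends* are $0$ and $k$. An end is *low* if it is minimal and *high* if it is maximal.

Up to isomorphism there is one fence of each odd length. It has one low and one high end, and it is self-dual. There are two fences of each even length, dual to each other: one has two low ends and the other has two high ends.

For a list $Z=(Z_0,\dots,Z_n)$ of fences, put
$$X(Z)=\{z\in Z_0\times\dots\times Z_n:\ \text{some } z_i \text{ is a low end and some } z_j\text{ is a high end}\},$$
with the product order.

Let $\Lambda_n$ be the set of multisets of $n+1$ positive integers that contain an odd number and contain each even number an even number of times. For $\lambda\in\Lambda_n$, let $Z(\lambda)$ be the list of fences with lengths $\lambda$ in which the two fences of each even length occur equally often. Exponents in $\lambda$ denote repetition.

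**Theorem A (construction).** *Let $n\ge3$. For each $\lambda\in\Lambda_n$ there is an integral $n$-polytope $P(\lambda)$ with $X(P(\lambda))\cong X(Z(\lambda))$. Moreover:*

1. *$P(\lambda)$ is prismatic, and it is self-dual by an involution.*
2. *Distinct $\lambda$ give distinct combinatorial types.*
3. *$P(\lambda)$ is a join of two nonempty polytopes only for $\lambda=(1^{n+1})$. It is an elongated pyramid only for $\lambda=(1^n,3)$.*
4. *Suppose $Z_i$ has $a_i$ minimal elements, $b_i$ maximal elements, $r_i$ low ends and $s_i$ high ends, and put $w_i=a_i+b_it$. Then*
$$\sum_{j=0}^{n-1}f_jt^{j+1}=\prod_i w_i-\prod_i(w_i-r_i)-\prod_i(w_i-s_it)+\prod_i(w_i-r_i-s_it).$$
5. *$G_n=P(1,1,3^{n-1})$.*

**Theorem B (classification).** *For $n\ge7$, every self-dual prismatic $n$-polytope is $P(\lambda)$ for exactly one $\lambda\in\Lambda_n$.*

**Theorem C (sharpness).** *For each $n\in\{3,4,5,6\}$ there is a self-dual prismatic $n$-polytope that is not of the form $P(\lambda)$.*

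**Corollary D.** *Fix $n\ge7$. Every self-dual prismatic $n$-polytope has an integral realization and an involutive self-duality. The possible $f$-vectors are exactly those in Theorem A(4). The number of combinatorial types with at most $N$ vertices is $\Theta(N^{(n+1)/(n-1)})$.*

Theorem A gives infinitely many families with all the properties in [RT, Theorem 1]. For example, for each $m\ge2$ the polytopes $P((2m-1)^{n+1})$ have
$$f_j=\binom{n+1}{j+1}\bigl(m^{j+1}-(m-1)^{j+1}\bigr)\bigl(m^{n-j}-(m-1)^{n-j}\bigr),$$
which is P-recursive in $n$.

Theorem A also supplies the construction requested in Question 3. Lengthening an odd fence by two preserves self-duality and can be iterated. The polytope $G_n$ arises from the simplex $P(1^{n+1})$ by $n-1$ such steps.

Theorem B answers the fixed-dimension part of Question 2 for all $n\ge7$. We do not classify dimensions $4$, $5$ and $6$.

### Method

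The intervals of $X(P)$ form the standard cubical subdivision of $\partial P$. When $P$ and $P^*$ are prismatic, its vertex links are joins of boundaries of simplices. Deza, Dutour and Shtogrin [DDS] described such cubical complexes locally. We determine the global structure in our case.

The argument borrows ideas from the geometry of nonnegative curvature: Frankel's nearest-point argument [F], the Gauss–Bonnet formula, and the developing map. All are carried out combinatorially below.

## 2. The construction

### 2.1 Polytopes from convex functions

Call $\Phi:\mathbb R^m\to\mathbb R\cup\{+\infty\}$ *admissible* if its epigraph is an $(m+1)$-dimensional polyhedron containing no line. The *cells* of $\Phi$ are the projections of the nonempty faces of the epigraph that lie on the graph. They subdivide $\operatorname{dom}\Phi$. A *boundary cell* is a cell contained in the boundary of $\operatorname{dom}\Phi$. Let $H(\Phi)$ be the poset of unbounded boundary cells.

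Write $(\Phi\oplus\Psi)(x,y)=\Phi(x)+\Psi(y)$. The cells of $\Phi\oplus\Psi$ are the products of cells of $\Phi$ and $\Psi$. A product is unbounded exactly when some factor is, and it is a boundary cell exactly when some factor is.

**Proposition 2.1.** *Let $\Psi$ be admissible on $\mathbb R^n$, and let $\varphi$ be admissible on $\mathbb R$ with domain $[0,\infty)$. Then $H(\varphi\oplus\Psi)\cong X(P)$ for an $n$-polytope $P$. If the data are rational, $P$ can be chosen integral.*

*Proof.* Adding a linear function changes no cell. The epigraph of $\Psi$ has a vertex, so we may assume that $\Psi$ has a unique minimizer. We may also assume that all slopes of $\varphi$ are positive. Then $\Phi=\varphi\oplus\Psi$ has bounded sublevel sets.

Choose $R$ above the heights of all vertices of the epigraph $E$ of $\Phi$. The $(n+1)$-polytope $K=\{\Phi\le R\}$ is the slice of $E$ at height $R$. Its nonempty faces correspond bijectively to the unbounded faces of $E$.

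Call a facet of $K$ a *wall* if it comes from a vertical facet of $E$, and a *level facet* otherwise. Then $H(\Phi)$ is the poset of nonempty faces of $K$ that lie in both a wall and a level facet.

Take $p=(T,p')$, with $p'$ interior to $\operatorname{dom}\Psi$ and $T$ large. The point $p$ strictly satisfies every wall inequality. It violates every level inequality, because each affine piece of $\Phi$ has positive first coefficient.

We apply the beneath–beyond theorem [G, Theorem 5.2.1]. The proper faces of $\operatorname{conv}(K\cup\{p\})$ that strictly contain the vertex $p$ are the sets $\operatorname{conv}(F\cup\{p\})$, where $F$ is a nonempty face of $K$ lying in a facet that $p$ is beneath and in a facet that $p$ is beyond. So the vertex figure at $p$ is the required polytope. For rational data, make all choices rational and rescale. ∎

Say that a cell has *type* $(h,l)$ if its face poset is isomorphic to that of $[0,\infty)^h\times[0,1]^l$ by an isomorphism preserving boundedness. Types add under products. For $h\ge1$, the unbounded faces of such a cell form the poset of nonempty faces of $\Delta^{h-1}\times I^l$.

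### 2.2 Fence polytopes

Every fence is the cell poset of a rational admissible function of one variable. Minimal elements are points and maximal elements are intervals. Low ends are endpoints of the domain, and high ends are rays. For an odd fence we take the domain to be $[0,\infty)$.

For the direct sum $\Phi$ of these functions, $H(\Phi)=X(Z)$. Hence, if some $Z_i$ has odd length, Proposition 2.1 realizes $X(Z)$ by an integral $n$-polytope. We call it a *fence polytope*. In particular this defines $P(\lambda)$.

The cell $z$ has type $(h,l)$, where $h$ counts its high ends and $l$ counts its other maximal coordinates. The corresponding face is $\Delta^{h-1}\times I^l$. So fence polytopes are prismatic.

Call an edge *simplicial* if it has type $(2,0)$; the other edges have type $(1,1)$. The $2$-faces have types $(3,0)$, $(2,1)$ and $(1,2)$. Inspecting these three types gives the following.

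**Lemma 2.2.** *In a fence polytope of dimension at least three:*

- *all edges of a triangle are simplicial;*
- *opposite edges of a quadrilateral have the same type;*
- *no quadrilateral has two adjacent simplicial edges.* ∎

*Proof of Theorem A, parts (1), (3), (4) and (5).*

(1) Reverse each odd fence, and exchange the even fences in dual pairs. This is an order-reversing involution of $\prod Z_i$ that exchanges low and high ends. It therefore preserves $X(Z(\lambda))$.

(4) The face $z$ has dimension one less than its number of maximal coordinates. Apply inclusion–exclusion to the two conditions defining $X(Z)$.

(5) By [RT, §6.1], the nonempty proper faces of $G_n$ are indexed by tuples $(U,A,L,T)$. Here $U,A,L\subseteq\{2,\dots,n\}$ are disjoint, $T\subseteq\{0,1\}$, $A\cup T\ne\emptyset$, and $U\neq\emptyset$ if $T=\{0,1\}$. The vertices of this face are labelled by the pairs $(a,U\cup E)$ with $a\in A\cup T$ and $E\subseteq L$. Thus containment of faces means
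$$T\subseteq T',\qquad A\subseteq A',\qquad U'\subseteq U,\qquad U\cup L\subseteq U'\cup L'.$$

For $i=0,1$, use the fence $0\prec1$ and put $z_i=1$ exactly when $i\in T$. For $i\ge2$, use the fence $0\prec1\succ2\prec3$. Put $z_i=0,1,3$ when $i$ lies in $U,L,A$ respectively, and $z_i=2$ otherwise. This is an isomorphism onto $X(Z(1,1,3^{n-1}))$.

(3) Directly from the definition, $P(1^{n+1})$ is the simplex and $P(1^n,3)$ is the elongated pyramid over $\Delta^{n-1}$. Part (2) is proved independently in Section 5, so it suffices to show that no other join or elongated pyramid occurs.

In a join, a quadrilateral face lies in one of the two factors, so all its edges lie in triangles. By Lemma 2.2, a fence polytope that is a join has no quadrilateral face. Its facets are therefore simplices. If it is self-dual, it is also simple, and hence a simplex.

In an elongated pyramid, each edge of the base is opposite, in a quadrilateral, to an edge of a triangle. By Lemma 2.2 the base neither is nor contains a quadrilateral face. Since the base is a prism, it is a simplex. ∎

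## 3. The cubical complex and transport

In Sections 3–5, $P$ is a polytope of dimension $n\ge3$ such that both $P$ and $P^*$ are prismatic. Put $d=n-1$.

Prisms are simple, so every interval of $X(P)$ is Boolean. The intervals are the cubes of a cubical complex $M$. The order complex of $X(P)$ subdivides both $M$ and $\partial P$, so $M$ is a $d$-sphere. In particular, $M$ is simply connected.

We call the vertices of $M$ *nodes*; they are the elements of $X(P)$. An *arrow at $x$* is an oriented edge of $M$ starting at $x$. The reverse of an arrow $e$ is $\bar e$. An arrow is *red* if it goes up in $X(P)$ and *blue* if it goes down. Passing to $P^*$ exchanges the colours, so every statement about red has a blue counterpart.

### 3.1 Blocks

Let $x$ be the face $\Delta^k\times I^l$. Its facets are partitioned into the minimal families with empty intersection: one family of size $k+1$ if $k\ge1$, and $l$ pairs. This partitions the blue arrows at $x$. The dual face partitions the red arrows in the same way.

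We call the parts *blocks*. Every block has at least two elements. The *excess* of a block $\beta$ is $|\beta|-1$. At every node the following hold.

- **(B1)** A set of arrows spans a cube if and only if it contains no block. The excesses of the blocks sum to $d$.
- **(B2)** At most one block of each colour has size at least $3$.

**Example 3.1.** For any list $Z$ of fences, the intervals of $\prod Z_i$ are the cubes of a box subdivided into unit cubes. The intervals of $X(Z)$ form the subcomplex $M(Z)$ of cubes that lie both in a facet of the box at a low end and in a facet at a high end.

A set of arrows at $z$ spans a cube exactly when it contains none of the following blocks:

- the two arrows in a coordinate that is not at an end;
- the inward arrows in all low-end coordinates, if there are at least two such coordinates;
- the inward arrows in all high-end coordinates, if there are at least two.

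If there is just one low-end coordinate, it has no arrow. The same holds for high ends.

### 3.2 Transport

Let $e$ be an arrow from $x$ to $y$. If another arrow $f$ at $x$ spans a square with $e$, let $\tau_ef$ be the parallel arrow at $y$. It has the same colour as $f$. We call it the *translate* of $f$.

Seen from $x$, the minimal nonfaces of the link of the edge $e$ are the sets $\beta\setminus\{e\}$ of size at least $2$, where $\beta$ is a block at $x$. Describing the same link from $y$ gives:

- **(T)** The map $\tau_e$ carries the sets $\beta\setminus\{e\}$ of size at least $2$ bijectively to the sets $\beta'\setminus\{\bar e\}$ of size at least $2$. Here $\beta$ and $\beta'$ range over the blocks at $x$ and $y$.

A *bundle* is a subset of a block with at least two elements. If $e\notin B$, the bundle $B$ can be *transported* along $e$ to the bundle $\tau_eB$. Transport is reversible. By (T), it takes bundles in distinct blocks to bundles in distinct blocks.

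- **(S)** If $e,t$ span a square and the bundle $B$ contains neither, then transporting $B$ around the square returns each of its arrows to itself.

Indeed, for $f\in B$ the set $\{e,t,f\}$ contains no block, so it spans a $3$-cube.

A path $e_1,\dots,e_\ell$ is *straight* if each $\{\bar e_k,e_{k+1}\}$ is a block.

- **(L)** An arrow that spans a square with the first arrow of a straight path can be translated along the whole path.

Indeed, the $k$-th translate spans a square with $\bar e_k$. It therefore lies outside the block $\{\bar e_k,e_{k+1}\}$, and so spans a square with $e_{k+1}$. The squares swept out form a *ladder*, whose other side is a *parallel path*. In particular, any bundle not containing $e_1$ can be transported along the whole straight path.

### 3.3 Active and flat blocks

A bundle is *active* if it can be transported along some path, possibly empty, into a block of size at least $3$. Otherwise it is *flat*.

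Transport preserves both properties. A bundle is active if and only if its block is active. A flat bundle is a block of size $2$.

Let $\rho(x)$ be the total excess of the active red blocks at $x$.

**Lemma 3.2 (nearest point).** *Let $\mathcal E$ be a set of edges closed under taking opposite sides of squares. Let $N$ be a set of nodes and $w$ a node. Suppose that a shortest $\mathcal E$-path from $N$ to $w$ starts at $x$. If every arrow at $x$ outside the active red blocks ends in $N$, then $\rho(w)\le\rho(x)$.*

*Proof.* Let the path be $e_1,\dots,e_\ell$, and let $T$ be a block at $x$ that is not active red. We claim that $T$ can be transported along the whole path.

Otherwise some $e_k$ is the translate of an arrow $t\in T$ along $e_1,\dots,e_{k-1}$. The squares swept out by $t$ give an $\mathcal E$-path of length $k-1$ from the head of $t$ to the head of $e_k$. Since the head of $t$ is in $N$, this contradicts minimality.

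So the blocks at $x$ that are not active red are transported into distinct blocks at $w$ that are not active red. Hence $d-\rho(x)\le d-\rho(w)$. ∎

**Lemma 3.3 (straight paths).** *Let $B$ be an active block of size $2$. A shortest path $e_1,\dots,e_\ell$ transporting $B$ into a block of size at least $3$ is straight. The final block consists of $\bar e_\ell$ and the transport of $B$.*

*Proof.* Before the last step, the transport of $B$ is a whole block. So the second statement follows from (T).

Suppose the path is not straight. Take the largest $k$ for which $\{\bar e_k,e_{k+1}\}$ is not a block. By minimality $\bar e_k\ne e_{k+1}$, so these two arrows span a square.

By (L), translate $\bar e_k$ along the straight path $e_{k+1},\dots,e_\ell$. Its final translate $t$ is neither $\bar e_\ell$ nor a member of the transport of $B$. Hence the final block, of size $3$, can be transported along $t$.

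Now follow $e_1,\dots,e_{k-1}$ and then the parallel path. By (S), this path also transports $B$ into a block of size at least $3$. It has length $\ell-1$, a contradiction. ∎

## 4. Rigidity of active blocks

**Lemma 4.1.** *If a node $x$ has at least two active red blocks, then $\rho(x)\le3$.*

*Proof.* **Step 1: a normal form.** Let $B$ be an active red block of size $2$ at a node $u$. Take the straight path of Lemma 3.3, with first arrow $e$ and last node $v$.

At $v$, the transport of $B$ lies in a red block of size $3$. By (L), every other set $\beta\setminus\{e\}$ of size at least $2$ is also transported to $v$. This has two consequences.

(a) We have $\rho(v)\ge\rho(u)$. One unit of excess is gained at $B$, and at most one is lost at $e$.

(b) If $u$ has a red block of size $3$, then that block contains $e$. Otherwise (B2) fails at $v$.

Now suppose that $x$ has two active red blocks and $\rho(x)\ge4$. By (B2), one of these blocks has size $2$. By (a), we may replace $x$ by a node that has $\rho\ge4$ and a red block $\beta$ of size exactly $3$.

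By (B2), this new node $x$ has two active red blocks $T_1,T_2$ of size $2$. List all its blocks other than $\beta$ as $T_1,T_2,\dots,T_m$. Their total excess is $d-2$.

**Step 2: a surface.** Consider all tuples $(y;T_1',\dots,T_m')$ obtained from $(x;T_1,\dots,T_m)$ by simultaneous transport along a path. Call an arrow at $y$ *unmarked* if it belongs to none of the $T_j'$.

Define a square complex $D$ with these tuples as vertices. Its edges are the transports along unmarked arrows. Its squares are given by the pairs of unmarked arrows that span a square of $M$. By (S), $D$ is well defined. It is finite and connected.

The $T_j'$ lie in distinct blocks. Call an unmarked arrow *attached to $j$* if it lies in the block containing $T'_j$. By (B1), the unmarked arrows account for exactly two units of excess. This leaves four possibilities at a vertex of $D$.

| Type | Unmarked arrows | Edges | Squares |
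|---|---|---|---|
| I | a block of size 3 | 3 | 3 |
| II | two blocks of size 2 | 4 | 4 |
| III | a block of size 2 and one attached arrow | 3 | 2 |
| IV | two attached arrows | 2 | 1 |

The link in $D$ is a cycle for types I and II, and a path for types III and IV. So $D$ is a compact connected surface. Summing $1-\frac12(\text{edges})+\frac14(\text{squares})$ over its vertices gives
$$4\chi(D)=\#\mathrm{I}+\#\mathrm{IV}.$$
The initial vertex has type I, so $\chi(D)>0$.

By (b), the straight paths for $T_1$ and $T_2$ start with arrows of $\beta$. By (L), they lift to $D$. Thus some vertex of $D$ has an arrow attached to $1$, and some vertex has an arrow attached to $2$.

In particular $D$ has nonempty boundary. It is therefore a disc, and it has at most three vertices of type IV.

**Step 3: the boundary.** Let $e$ be an arrow along the boundary of $D$. It spans exactly one square of $D$, with an arrow $g$ that is attached to some $j$. Label the edge by $j$. The bundle $T_j'\cup\{g\}$ is transported along $e$, so both ends of the edge give the same label.

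The two boundary edges at a vertex of type III have the same label. So the vertices of type IV cut the boundary circle into at most three arcs, each with a constant label.

The labels $1$ and $2$ both occur, and any two of the arcs are adjacent. Hence some vertex of type IV has one arrow attached to $1$ and one attached to $2$. The corresponding node has two red blocks of size $3$. This contradicts (B2). ∎

**Proposition 4.2.** *If some red block has size at least $5$, then no node has two active red blocks.*

*Proof.* Let $w$ be a node with a red block of size at least $5$. Suppose that the set $N$ of nodes with two or more active red blocks is nonempty.

At a node of $N$, every arrow outside the active red blocks transports all of them, and so ends in $N$. Apply Lemma 3.2 with $\mathcal E$ the set of all edges. It gives $x\in N$ with $\rho(x)\ge\rho(w)\ge4$, contradicting Lemma 4.1. ∎

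The next proposition is the only place where $n\geq 7$ is needed.

**Proposition 4.3.** *If $n\ge7$, then some block has size at least $5$.*

*Proof.* **The case $d=6$.** A $k$-cube has $2^k$ vertices. So (B1) gives
$$2=\chi(M)=\sum_x\ \prod_{\beta\text{ at }x}\ \sum_{S\subsetneq\beta}(-\tfrac12)^{|S|}=\sum_x\ \prod_{\beta\text{ at }x}\Bigl((\tfrac12)^{|\beta|}-(-\tfrac12)^{|\beta|}\Bigr).$$
Hence some node has only blocks of odd size. By (B2), it has at most two blocks. Their excesses are even and sum to $6$, so one of them is at least $4$.

**The case $d\ge7$.** It suffices to find a node at which every block is active. At such a node, one colour has total excess at least $4$. By Lemma 4.1, that colour has a single block, which then has size at least $5$.

Choose $x$ to maximize the total excess $\alpha(x)$ of its active blocks. Suppose that $x$ has a flat block $\{e,e'\}$, and let $y$ be the head of $e$.

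All the other blocks at $x$ are transported to $y$. If $\bar e$ were in an active block, we would have $\alpha(y)>\alpha(x)$. So $\bar e$ is in a flat block, and $y$ also maximizes $\alpha$.

Continuing in both directions, we obtain a *flat line*: a doubly infinite straight path all of whose blocks $\{\bar e_k,e_{k+1}\}$ are flat. We show that this is impossible.

Let $F(u)$ be the set of arrows at $u$ that lie on flat lines. For an arrow $f$ from $u$ to $v$, define a map $F(u)\to F(v)$ as follows.

- If $f$ is not in the block of $e\in F(u)$, send $e$ to $\tau_fe$. By (L), $f$ sweeps out a ladder along the line. The parallel path is a flat line, because flat blocks are transported to flat blocks.
- If $f$ is in the block of $e$, slide $e$ one step along its line to $v$, keeping the orientation of the line.

The maps for $f$ and $\bar f$ are inverse. The composite around any square is the identity. If neither side of the square at $u$ is in the block of $e$, this is (S). Otherwise exactly one side is, and the square belongs to a ladder, where sliding and translating commute.

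Since $M$ is simply connected, we can choose $e_u\in F(u)$ for all nodes $u$, compatibly with these maps. Let $\{e_u,e_u'\}$ be the block of $e_u$. Put $\omega(e_u)=1$, $\omega(e_u')=-1$, and $\omega=0$ on all other arrows.

Compatibility gives $\omega(\bar f)=-\omega(f)$, and shows that $\omega$ agrees on parallel arrows. So $\omega$ is a $1$-cocycle, and hence the coboundary of a function on the nodes. This function increases by $1$ along $e_u$ at every node $u$. That is impossible, since $M$ is finite. ∎

## 5. Global coordinates and the classification

Call $P$ *tame* if active blocks of both colours exist and no node has two active blocks of the same colour.

**Proposition 5.1.** *To a tame $P$ one can associate a list $Z(P)$ of $n+1$ fences, at least one of odd length, such that $X(P)\cong X(Z(P))$. Up to reordering and isomorphism of fences, $Z(P)$ depends only on the combinatorial type of $P$. The list $Z(P^*)$ consists of the dual fences.*

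*Proof.* **Step 1: charts.** Let $Q$ be a cube of $M$, possibly a node. For a corner $x$ of $Q$, let $E_x$ be the set of arrows at $x$ along $Q$.

Call the sets $\beta\setminus E_x$ of size at least $2$ the *blocks of $Q$*. They are the minimal nonfaces of the link of $Q$. Parallel translation identifies them at different corners, preserving colour and activity.

Let $\operatorname{Red}(Q)$ be the unique active red block of $Q$, if there is one. Otherwise let it consist of a single dummy symbol. Define $\operatorname{Blue}(Q)$ in the same way.

There is a natural bijection
$$\operatorname{Red}(x)\setminus E_x\longrightarrow\operatorname{Red}(Q).\tag{5.1}$$
Indeed, the left side is nonempty by (B1). If it has at least two elements, the two sides are equal. Otherwise both are singletons. The same holds for blue.

Let $\varepsilon_0,\dots,\varepsilon_n$ be the standard basis of $\mathbb Z^{n+1}$. A *chart on $Q$* assigns a vector $\pm\varepsilon_i$ to:

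- each oriented edge direction of $Q$;
- each member of a flat block of $Q$;
- each element of $\operatorname{Red}(Q)\sqcup\operatorname{Blue}(Q)$.

Opposite directions must receive opposite vectors, and so must the two members of a flat block. Apart from this, no index $i$ may be repeated. At a node $x$, (B1) gives
$$|\operatorname{Red}(x)|+|\operatorname{Blue}(x)|+\#\{\text{flat blocks at }x\}=d+2=n+1.$$
So charts at $x$ exist, use every index, and differ from one another by signed permutations.

A chart at a corner $x$ induces a chart on $Q$. The direction of $e\in E_x$ receives the vector of $e$, and all other vectors are inherited, using (5.1). This is a bijection between charts at $x$ and charts on $Q$. In particular, each edge identifies the charts at its two ends.

The same rule passes from an edge to a square containing it, without reference to an end of the edge. Hence all four identifications around a square factor through the charts on that square, and their composite is the identity.

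Since $M$ is simply connected, there is a compatible choice of charts at all nodes. It is unique up to one signed permutation. Reverse arrows receive opposite vectors and parallel arrows receive equal vectors. So there is a map
$$\xi:X(P)\to\mathbb Z^{n+1},$$
unique up to translation, whose increment along each arrow is the vector of that arrow.

**Step 2: sheets.** Fix an index $i$. Call a node $x$:

- *interior* if a flat block at $x$ uses the index $i$;
- *initial* if an element of $\operatorname{Red}(x)\sqcup\operatorname{Blue}(x)$ has the vector $\varepsilon_i$;
- *terminal* if such an element has the vector $-\varepsilon_i$.

In the last two cases, also record the colour of that element. It may be a dummy, in which case $x$ has no arrow of index $i$.

Let $\mathcal E$ be the set of edges of index different from $i$. A *sheet* is a connected component of the graph on all nodes with edge set $\mathcal E$. By compatibility of the charts, the status just defined, its colour, and the value of $\xi_i$ are constant on each sheet.

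*Claim. All $\varepsilon_i$-arrows leaving a sheet $K$ end in the same sheet. The same holds for $(-\varepsilon_i)$-arrows.*

By symmetry we treat only $\varepsilon_i$. Translating an $\varepsilon_i$-arrow along an edge of $\mathcal E$ does not change the sheet of its head. If $K$ is interior, such a translation is always possible, and the claim follows. If $K$ is terminal, there are no such arrows.

Suppose then that $K$ is initial, say red. Assume that it has $\varepsilon_i$-arrows into distinct sheets $K'$ and $K''$. Let $N$ be the set of nodes of $K$ with an $\varepsilon_i$-arrow into $K'$.

An $\varepsilon_i$-arrow from $K$ into $K''$ lies in an active red block. Transport this block into a block of size at least $3$. Every step lies in $\mathcal E$, because at each stage the only arrow of index $i$ belongs to the transported bundle. We reach a node $w\in K\setminus N$ with $\rho(w)\ge2$.

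Take a shortest $\mathcal E$-path from $N$ to $w$. Let it start at $x$, and let $e$ be the $\varepsilon_i$-arrow at $x$. Every arrow $f\ne e$ at $x$ ends in $N$ unless $\{e,f\}$ is a block. The first arrow of the path does not end in $N$. So the active red block at $x$ has size $2$, and $\rho(x)=1$. Lemma 3.2 now gives $\rho(w)\le1$, a contradiction. This proves the claim.

**Step 3: fences.** Since $M$ is finite and connected, the claim shows that the sheets form a chain $K_0,\dots,K_m$. After a translation, $\xi_i=t$ on $K_t$.

We have $m\ge1$. Otherwise there would be a single sheet and no arrow of index $i$. The index $i$ would then belong to a dummy of the same colour at every node, although active blocks of both colours exist.

It follows that $K_0$ is initial, $K_m$ is terminal, and all other sheets are interior.

The $\varepsilon_i$-arrows leaving $K_0$ have the colour of $K_0$. The two arrows of a flat block have the same colour, and reversing an arrow changes its colour. Hence the colour of an $\varepsilon_i$-arrow leaving $K_t$ depends only on $t$, and it alternates with $t$.

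Define a fence $Z_i$ on $\{0,\dots,m\}$ by putting $t\prec t+1$ when this colour is red, and $t\succ t+1$ otherwise. An end of $Z_i$ is low exactly when its sheet is red.

Put $Z(P)=Z=(Z_0,\dots,Z_n)$. The uniqueness of the charts gives the invariance statement. Exchanging the colours gives the statement about $P^*$.

**Step 4: a covering.** The low-end coordinates of $\xi(x)$ are the indices used by $\operatorname{Red}(x)$. Its high-end coordinates are those used by $\operatorname{Blue}(x)$. Both sets are nonempty, so $\xi(x)\in X(Z)$.

By Example 3.1, $\xi$ maps the arrows and blocks at $x$ bijectively to those at $\xi(x)$, preserving colours. It is therefore a cubical map $M\to M(Z)$ that is an isomorphism on every vertex link. Hence it is a covering of a component of $M(Z)$.

Suppose that all the fences have even length, say $q$ with two low ends and $s$ with two high ends. Blocks of size at least $3$ exist in both colours, so $q,s\ge3$. By Example 3.1, $M(Z)$ is the product of the boundaries of two boxes, homeomorphic to $S^{q-1}\times S^{s-1}$. This space is simply connected and is not a sphere, so $M$ cannot cover it.

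Thus some fence has odd length. By Section 2.2, $M(Z)$ is then a $d$-sphere, and the covering is an isomorphism. It preserves colours, so $X(P)\cong X(Z)$. ∎

*Proof of Theorem A(2).* We show that $P(\lambda)$ is tame and that $Z(P(\lambda))=Z(\lambda)$. We use the blocks listed in Example 3.1.

The block of a coordinate that is not at an end is flat, because transporting it never changes that coordinate.

A low-end block of size at least $3$ is active by definition. Consider a low-end block of size $2$, in coordinates $i$ and $j$.

- If all lengths are odd, keep one high-end coordinate fixed. Move a fourth coordinate to its low end.
- Otherwise, first move a coordinate with two high ends to one of them. More than half of the $n+1\ge4$ fences have a low end. So we can then move a coordinate other than $i,j$ to a low end.

In either case the block is transported into a block of size at least $3$. Hence all low-end blocks are active, and dually so are all high-end blocks. Both kinds occur, so $P(\lambda)$ is tame.

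Give each arrow its actual direction vector in the box. Give each dummy the inward vector of the corresponding unique end coordinate. These charts are compatible, and $\xi$ is the inclusion into the box. So Proposition 5.1 recovers $Z(\lambda)$ from the combinatorial type of $P(\lambda)$. ∎

*Proof of Theorem B.* Let $P$ be self-dual and prismatic, of dimension $n\ge7$. By Proposition 4.3, some block has size at least $5$. By self-duality, such blocks occur in both colours. By Proposition 4.2, $P$ is tame.

By Proposition 5.1, $X(P)\cong X(Z(P))$, and $Z(P)$ contains an odd fence. Since $P\cong P^*$, the multiset $Z(P)$ is invariant under duality. So the two fences of each even length occur equally often, and $Z(P)=Z(\lambda)$ for some $\lambda\in\Lambda_n$. Uniqueness is Theorem A(2). ∎

**Remark.** Propositions 4.2 and 5.1 do not use self-duality. They show that if $P$ and $P^*$ are both prismatic and each has a $4$-simplex as a proper face, then $P$ is a fence polytope.

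*Proof of Corollary D.* Only the count remains to be proved. All implied constants depend only on $n$.

Order $\lambda$ as $\lambda_0\le\dots\le\lambda_n$, and put $X=X(Z(\lambda))$. Each facet has at most $3^{n-1}$ nonempty faces and $f_{n-1}=f_0$, so $f_0\asymp|X|$.

Every element of $X$ has at least two coordinates at ends. Conversely, we can choose two fences of lengths $\lambda_0,\lambda_1$, put one at a low end and the other at a high end, and leave the remaining coordinates arbitrary. (If $\lambda_0$ is even, use a dual pair.) Hence
$$f_0\asymp\lambda_2\cdots\lambda_n.$$

It remains to count the $\lambda\in\Lambda_n$ with $\lambda_2\cdots\lambda_n\le N$. Put $m=n-1$. Taking all entries odd and at most $N^{1/m}$ gives the lower bound $\Omega(N^{(m+2)/m})$.

For the upper bound, write $\lfloor\log_2\lambda_i\rfloor=a+b_i$ for $i\ge2$, with $b_2=0$ and $b_i\ge0$. Put $b=\sum b_i$, so that $ma+b\le\log_2N$. For given $a$ and $(b_i)$ there are at most $4\cdot2^{(m+2)a+b}$ choices of $\lambda$. Summing over $a$ gives $O(N^{(m+2)/m}2^{-2b/m})$. The remaining sum over $(b_i)$ converges. ∎

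## 6. Sharpness

We use the standard Legendre duality of polyhedral convex functions [R, §§19 and 23]. Let $\Phi$ be admissible, and put $\Phi^*(y)=\sup_x(\langle x,y\rangle-\Phi(x))$. Then $\Phi^*$ is admissible and $\Phi^{**}=\Phi$.

For a cell $\sigma$ of $\Phi$, let $\sigma^*$ be the subdifferential $\partial\Phi(x)$ at a relative interior point $x$ of $\sigma$. The map $\sigma\mapsto\sigma^*$ is an inclusion-reversing bijection onto the cells of $\Phi^*$, and $\sigma^{**}=\sigma$. A nonempty subdifferential is bounded exactly at interior points of the domain. So this bijection exchanges boundary cells and unbounded cells, and
$$H(\Phi^*)\cong H(\Phi)^{\mathrm{op}}.$$

*Proof of Theorem C.* For $n=3$, take the pyramid over a square. All four edges of its base lie in triangles, so by Lemma 2.2 it is not a fence polytope.

For $n=4,5,6$, define $\theta$ on $\mathbb R^2$ by
$$\theta(y_1,y_2)=|y_1|+|y_2|+|y_1+y_2-1|.$$
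Its cells are those of an arrangement of three lines in general position. The two-dimensional cells are one triangle, three cones of type $(2,0)$, and three regions of type $(1,1)$.

The cells of $\theta^*$ are the subdifferentials of $\theta$. They are points, segments and parallelograms, because at most two of the three lines pass through any point.

Let $\psi$ be the direct sum of the functions of Section 2.2 for fences of lengths
$$(1)\ \text{ if } n=4,\qquad(1,1)\ \text{ if }n=5,\qquad(1,2,2)\ \text{ if }n=6.$$
For $n=6$, take the two fences of length $2$ to be dual to each other. Put $\Phi=\theta\oplus\theta^*\oplus\psi$, a function on $\mathbb R^{n+1}$. By Proposition 2.1, $H(\Phi)\cong X(P)$ for an $n$-polytope $P$.

*The polytope $P$ is self-dual.* Let $z\mapsto z^*$ be the involution on the cells of $\psi$ from the proof of Theorem A(1). The map
$$\sigma\times\tau\times z\longmapsto\tau^*\times\sigma^*\times z^*$$
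reverses inclusion and exchanges boundary cells with unbounded cells. So it preserves $H(\Phi)$.

*The polytope $P$ is prismatic.* Consider a cell $\sigma\times\tau\times z$ of $H(\Phi)$. If $\sigma$ is not the triangle, the cell has some type $(h,l)$, and the corresponding face is a prism. Suppose $\sigma$ is the triangle. Then $\tau\times z$ has type $(h,l)$ with $1\le h\le2$, because at most two of the fences have a high end. The face is $\Delta^2\times\Delta^{h-1}\times I^l$, which is again a prism.

*The polytope $P$ is not a fence polytope.* Fix a boundary vertex $\tau$ of $\theta^*$. Fix a cell $z$ of $\psi$ whose first coordinate is the high end and whose other coordinates are minimal. Then $\sigma\times\tau\times z\in H(\Phi)$ for every cell $\sigma$ of $\theta$.

A region $\sigma$ of type $(1,1)$ gives a quadrilateral face of $P$. The bounded side of $\sigma$ and either of its unbounded sides give two adjacent edges of this quadrilateral. The first side lies in the central triangle, and the second lies in a cone of type $(2,0)$. Both of those cells give triangular faces of $P$.

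Thus two adjacent edges of a quadrilateral lie in triangles. By Lemma 2.2, $P$ is not a fence polytope. ∎
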